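# The logics of Σ₁- and Σ₂-conservativity over Peano arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1991 Ignatiev asked for the propositional logics of Σ₁-conservativity and Σ₂-conservativity over PA, the two remaining cases in the arithmetical hierarchy. We prove that the first is undecidable. We prove that the second is decidable, and characterize it by a class of finite frames and by an explicit calculus.

## 1. The problem and the results

Modal formulas are built from variables using the Boolean connectives and a binary connective $\rhd$. Put $\Box A:=\neg A\rhd\bot$ and $\Diamond A:=\neg\Box\neg A$.

Fix a class $\Gamma$ of arithmetical sentences. A *realization* sends variables to arbitrary arithmetical sentences, commutes with the Boolean connectives, and reads $A\rhd B$ as

> every $\Gamma$ sentence provable in $\mathrm{PA}+B$ is provable in $\mathrm{PA}+A$.

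Thus $\Box$ expresses provability in PA. Let $\mathrm{Log}(\Gamma)$ be the set of formulas all of whose realizations are provable in PA.

**Previous results.** Solovay [12] proved that the logic of $\Box$ alone is GL. By work of Berarducci [2], Shavrukov [10], and Hájek and Montagna [5], $\mathrm{Log}(\Pi_1)$ is the interpretability logic ILM. Ignatiev [6] proved that $\mathrm{Log}(\Pi_2)$ is his system SbCLM, and that $\mathrm{Log}(\Sigma_n)$ and $\mathrm{Log}(\Pi_n)$ are his system SCL for $n\ge3$. He asked for $\mathrm{Log}(\Sigma_1)$ and $\mathrm{Log}(\Sigma_2)$. Okawa [8, §5.1] records both cases as open, and I know of no later solution. See [7] for background.

**Theorem 1.** *Let $\Gamma=\Sigma_1$. From a deterministic counter machine $M$, started with zero counters, one can compute a formula $\theta$ of modal depth two such that:*

*(a) if $M$ halts, then PA refutes every realization of $\theta$;*

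*(b) if $M$ does not halt, then some realization of $\theta$ is true.*

*Hence $\mathrm{Log}(\Sigma_1)$ is undecidable, and its complement is not recursively enumerable. The same holds for the set of formulas true under all realizations.*

In particular, $\mathrm{Log}(\Sigma_1)$ is not the logic of any recursively enumerable class of finite frames.

A *frame* consists of a finite set $W$, a transitive irreflexive relation $R$, and for each $x\in W$ a reflexive transitive relation $S_x$ on $R[x]=\{y:xRy\}$. As in Veltman semantics, $x\Vdash A\rhd B$ means that for every $y\in R[x]$ with $y\Vdash A$ there is $z$ with $yS_xz$ and $z\Vdash B$. Call a frame *nested* if:

- **(F1)** $yS_xz$ implies $R[y]=R[z]$ and $S_y\subseteq S_z$;
- **(F2)** $R[y]\subseteq R[x]$ implies $S_y\subseteq S_x$ or $S_x\subseteq S_y$.

**Theorem 2.** *For a modal formula $\varphi$ the following are equivalent:*

*(i) $\varphi\in\mathrm{Log}(\Sigma_2)$;*

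*(ii) $\varphi$ is valid in all nested frames;*

*(iii) $\varphi$ is derivable in the calculus of §4.1.*

*Hence $\mathrm{Log}(\Sigma_2)$ is decidable.*

The calculus uses one auxiliary connective. I do not determine whether $\mathrm{Log}(\Sigma_1)$ is recursively enumerable.

**Method.** The starting point is the proof of Lemma 6.1 of Amidei, Andrews, Pianigiani, San Mauro and Sorbi [1]. There a self-referential procedure searches for the first proof of a false consequence of one of its own possible outcomes, and adopts that outcome. By reflection, that proof provably exceeds each given number, which yields conservativity. The device has antecedents in work of Kent and Smoryński, credited in [1], and of Guaspari [4].

We control the order of this search. For $\Sigma_1$ it follows the run of a counter program. For $\Sigma_2$ it follows a nested frame.

## 2. Conventions

We identify modal formulas with their realizations when no confusion can arise. Proofs are numbers, and every theorem has arbitrarily large proofs. We use the diagonal lemma, partial truth predicates, provable $\Sigma_1$-completeness and the soundness of PA. Reasoning *under $\Box$* means reasoning in PA inside PA, with previously fixed numbers represented by numerals.

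We also use small reflection. For fixed $n$, PA proves the following.

**(SR)** For every sentence $A$ and every $k$, the theory $\mathrm{PA}+A$ proves: "every $\Sigma_n$ sentence $\sigma$ such that $A\to\sigma$ has a proof $\le k$ is true."

Indeed, one lists these finitely many proofs and combines them with the Tarski biconditionals. The resulting proof is primitive recursive in $A$ and $k$.

## 3. Proof of Theorem 1

In this section $\Gamma=\Sigma_1$. We write $\Sigma_1$ sentences as $\exists y\,\delta(y)$ with $\delta$ bounded, and call any $y$ satisfying $\delta$ a *witness*.

Let $f_A(k)$ be the least $e\ge k$ such that every $\Sigma_1$ sentence $\sigma$ for which $A\to\sigma$ has a proof $\le k$ has a witness $\le e$. Throughout, a minimum that does not exist is $\infty$, and functions send $\infty$ to $\infty$. The function $f_A$ is nondecreasing, and the relation $f_A(k)\le e$ is primitive recursive. By (SR) and collection, for each $k$ the sentence $A$ provably implies $f_A(k)<\infty$.

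### 3.1. Programs with faults

A *program* is a finite directed graph in which each vertex carries an instruction: skip, inc $c$, dec $c$, or zero $c$, where $c$ is a counter. Executing dec $c$ when $c=0$ leaves $c=0$. We call this a *fault*.

A *run* is an infinite path, starting at any vertex with all counters zero, on which $c=0$ whenever zero $c$ is executed.

The next lemma adapts the shrinking-budget argument of Ouaknine and Worrell [9]; see also [3].

**Lemma 3.** *From $M$ one can compute a program, a set $Q_0$ of vertices, and a bit for each inc and dec vertex, with these properties.*

- **(P1)** *There is no cycle of length 1 or 2, and no edge from a dec vertex to an inc vertex.*
- **(P2)** *On any path, successive occurrences of inc $c$ have different bits.*
- **(P3)** *There is a primitive recursive sequence, the canonical run, which PA proves to be a fault-free run in which the $r$-th inc $c$ and the $r$-th dec $c$ have the same bit. If $M$ does not halt, it visits $Q_0$ infinitely often.*
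- **(P4)** *If $M$ halts, PA proves of any run definable with parameters that it visits $Q_0$ only finitely often.*

*Proof.* By adding a step counter, assume that the sum of the counters of $M$ is unbounded if $M$ does not halt. Add counters *size*, *temp* and *budget*.

To *branch on $c$* is to choose between zero $c$ and dec $c$. To *move $c$ to $d$* is to branch on $c$ repeatedly, executing inc $d$ after each dec $c$ and exiting after zero $c$. The program is as follows.

1. Increment *size*; this vertex forms $Q_0$. Move *size* to both *budget* and *temp*. Move *temp* to *size*.
2. Move every counter of $M$ to *budget*. Branch on *budget*. After zero go to line 1; after dec go to line 3.
3. Simulate $M$ from its initial state, using branches for its conditional decrements. Follow each decrement of a counter of $M$ by inc *budget*. Precede each increment of a counter of $M$ by a branch on *budget*: after zero go to line 2, and after dec continue. If $M$ halts, enter an endless cycle of skips.

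PA proves that there is a unique fault-free run starting at line 1. Call the sum of *budget* and the counters of $M$ the *total*. If $M$ does not halt, every simulation in this run exhausts the budget. Each passage from line 2 to line 3 lowers the total by one, so line 1 recurs forever.

Suppose $M$ halts, with counter sum always below $B$, and consider any run. If line 1 starts with *size* equal to $v$, it ends with both *size* and *budget* greater than $v$. Thus infinitely many visits to $Q_0$ would lead to an entry into line 2 with total greater than $B$.

From such an entry the run can leave line 2 only for line 3, with the counters of $M$ zero and *budget* at least $B$. A fault-free simulation then halts, so a return to line 2 requires a fault. In line 3 every decrement is paired with an increment. Such a pair preserves the total unless it contains a fault, in which case it raises the total by one. Hence any return to line 2 again has total greater than $B$, and line 1 is never reached again. This argument formalizes in PA.

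Finally, store in the vertices the parity of the number of executions of each instruction inc $c$ and dec $c$. These parities supply the bits. Let $Q_0$ consist of all copies of its original vertex, and subdivide every edge by two skip vertices. ∎

### 3.2. The formula

Take a variable $F_t$ for every vertex $t$, and a variable $D_t$ for every dec vertex $t$. These variables are the *heads*, and $t$ is their *label*. If $t$ is an inc $c$ vertex, let $\mathcal M_t$ be the set of all $D_s$ such that $s$ is a dec $c$ vertex with the same bit as $t$.

A *rule* is a tuple $\rho=(u_1,\dots,u_m;\mathcal H)$, consisting of vertices and a set of heads, of one of these forms:

- **(R1)** $(u,t,u';\{F_t\})$, where $u\ne t\ne u'$;
- **(R2)** $(t,u;\{F_s:s\text{ is a successor of }t\})$, where $u\neq t$ and $u$ is not a successor of $t$;
- **(R3)** $(t,u;\mathcal M_t)$, where $t$ is an inc $c$ vertex and $u$ is a zero $c$ vertex.

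Adjacent vertices in a rule are always distinct.

Take further variables $Z$ and $Z_{\rho,j}$ for $0<j<m$. Put $Z_{\rho,0}:=\bigvee\mathcal H$ and $Z_{\rho,m}:=Z$. The *obligations* of a vertex $t$ are:

- $Z_{\rho,j}\rhd Z_{\rho,j-1}$, whenever $u_j=t$ in the rule $\rho$;
- $D_s\rhd\bigvee\mathcal M_t$, whenever $t$ is an inc $c$ vertex and $s$ is a dec $c$ vertex.

Let $\alpha_t$ be the conjunction of $\Diamond Z$ and the obligations of $t$. Let $O$ be the conjunction of all formulas $H\to\alpha_t$, where $H$ is a head with label $t$. Define
$$\theta:=\Box O\wedge\Diamond Z\wedge\bigvee_{a\in Q_0,\ b\ne a}\big((Z\rhd F_a)\wedge(Z\rhd F_b)\big).$$

### 3.3. Every realization of $\theta$ yields a run

Fix a realization. We use a familiar Rosser construction, of the kind behind the theorem that consistency is $\Sigma_1$-conservative only over $\Sigma_1$-sound theories [11].

For a $\Sigma_1$ sentence $\tau$, the diagonal lemma uniformly gives a $\Sigma_1$ sentence $\tau^+$ saying: "$\tau$ has a witness $y$ such that no $p\le y$ is a proof of $Z\to\tau^+$." Then $\mathrm{PA}+\Diamond Z$ proves:

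**(1)** If $p$ is a proof of $Z\to\tau^+$, then $\tau$ has a witness below $p$.

**(2)** If $\tau$ is true, so is $\tau^+$.

A counterexample to (1) would make $\neg\tau^+$ provable by $\Sigma_1$-completeness, and hence $\neg Z$ provable. For (2), take the least witness of $\tau$ and use (1).

Fix an increasing provably recursive function $q$ that provably eventually dominates each primitive recursive function, such as Ackermann's function. Let $G_t(n)$ be the least $e>q(n)$ with this property:

> For every obligation $A\rhd B$ of $t$ and every $\Sigma_1$ sentence $\sigma$, if $B\to\sigma$ has a proof $\le q(n)$, then $A\to\sigma$ has a proof $\le e$.

The function $G_t$ is nondecreasing, $G_t(n)>n$, and $G_t(n)\le e$ is a $\Delta_1$ relation in PA. By collection, $\alpha_t$ provably implies that $G_t$ is everywhere finite.

For a head $H$ with label $t$, put
$$J_H(n)=G_t^5(f_H(n)),$$
where the exponent denotes iteration. For a set $\mathcal H$ of heads, let $\tau_{\mathcal H,n}$ be the $\Sigma_1$ sentence "$\min_{H\in\mathcal H}J_H(n)<\infty$", written so that every witness is at least that minimum. By (SR) and (2), the sentence $O\wedge\bigvee\mathcal H$ implies both $\tau_{\mathcal H,n}$ and $\tau^+_{\mathcal H,n}$. Verifiably in PA, these implications have proofs primitive recursive in $n$.

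**For the rest of this subsection we reason in $\mathrm{PA}+\theta$.** Fix $a,b$ as in $\theta$ and a proof of $O$. Choose $e_0$ so large that, for all $n\ge e_0$ and all $\mathcal H$, both
$$\textstyle\bigvee\mathcal H\to\tau_{\mathcal H,n}\qquad\text{and}\qquad\bigvee\mathcal H\to\tau^+_{\mathcal H,n}$$
have proofs $\le q(n)$. We obtain three facts for $n\ge e_0$.

**(3)** $G_a(n)$ and $G_b(n)$ are finite.

Let $\tau$ say that $G_a(n)<\infty$. By $\Box O$ and (2), the implication $F_a\to\tau^+$ is provable. Hence so is $Z\to\tau^+$, and (1) applies. The same argument works for $b$.

**(4)** For every rule $\rho=(u_1,\dots,u_m;\mathcal H)$,
$$\min_{H\in\mathcal H}J_H(n)\le G_{u_m}\cdots G_{u_1}(n).$$

Assume the right side is finite. By induction on $j\ge1$, the implication $Z_{\rho,j}\to\tau^+_{\mathcal H,n}$ has a proof $\le G_{u_j}\cdots G_{u_1}(n)$. Apply (1) at $j=m$.

**(5)** If $t$ is an inc $c$ vertex and $s$ is a dec $c$ vertex, then
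$$\min_{H\in\mathcal M_t}J_H(n)\le f_{D_s}(G_t(n)).$$

If the right side is finite, then $D_s\to\tau_{\mathcal M_t,n}$ has a proof $\le G_t(n)$. The right side therefore bounds a witness of $\tau_{\mathcal M_t,n}$.

Now define vertices $t_i$ and numbers $e_i$ recursively. Choose $t_i$ to minimize $G_t(e_i)$ among the vertices $t\ne t_{i-1}$, with no restriction when $i=0$. Break ties in a fixed order, and put
$$e_{i+1}=G_{t_i}(e_i).$$
This number is finite by (3). Give the numbers in $[e_{i+1},e_{i+2})$ the *colour* $t_i$. Numbers below $e_1$ have no colour.

**Lemma 4.** *If $n\ge e_0$ and $G_t^5(n)<\infty$, then $[n,G_t^5(n)]$ contains a number of colour $t$.*

*Proof.* Take a counterexample of least length. Let $k$ be either $n$ or $G_t^3(n)$, and let $e_i\le k<e_{i+1}$.

Since $k$ does not have colour $t$, the vertex $t$ was eligible when $t_i$ was chosen. Thus $e_{i+1}\le G_t(e_i)\le G_t(k)$. Since $e_{i+1}$ does not have colour $t$, we likewise get $e_{i+2}\le G_t^2(k)$. The colour $t_{i+1}$ of $e_{i+2}$ therefore also differs from $t$. Taking $k'=e_{i+1}$ and $u=t_{i+1}$, we have
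$$k'>k,\qquad u\ne t,\qquad G_u(k')\le G_t^2(k).$$

Applying this to both choices of $k$ gives $n'>n$ and $u,u'\ne t$ such that
$$G_{u'}G_tG_u(n')\le G_{u'}G_t^3(n)\le G_t^5(n).$$
Put $n''=f_{F_t}(n')$. Then $n''>n$, and (4) for the rule (R1) gives $G_t^5(n'')\le G_t^5(n)$. So $[n'',G_t^5(n'')]$ is a shorter counterexample. ∎

Thus, whenever $n\ge e_0$ and $J_H(n)$ is finite, the interval $[f_H(n),J_H(n)]$ contains a number coloured with the label of $H$.

**Lemma 5.** *The sequence $(t_i)$ is a run, and it visits $a$ infinitely often.*

*Proof.* By (3) and Lemma 4, arbitrarily large numbers have colour $a$. This proves the second assertion.

*The sequence is a path.* Otherwise let $i$ be least such that $t_{i+1}$ is not a successor of $t_i$. Apply (4) at $n=e_i$ to the rule (R2) for $t_i,t_{i+1}$. By Lemma 4, some number in $[e_i,e_{i+2}]$ is coloured with a successor of $t_i$.

That colour is $t_{i-1}$, $t_i$ or $t_{i+1}$. The last is excluded by assumption. The second would give a loop. The first would give a cycle of length 2, by minimality of $i$. These two possibilities contradict (P1).

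*The zero tests succeed.* Let $t_l$ be a zero $c$ vertex. For each $i<l$ such that $t_i$ is inc $c$, choose $H_i\in\mathcal M_{t_i}$ minimizing $J_H(e_i)$. By (4) for (R3),
$$J_{H_i}(e_i)\le G_{t_l}(e_{i+1})\le e_{l+1}.$$
Choose $x_i\in[f_{H_i}(e_i),J_{H_i}(e_i)]$ coloured with the label of $H_i$. Define $d(i)$ by $e_{d(i)+1}\le x_i<e_{d(i)+2}$.

Then $t_{d(i)}$ is a dec $c$ vertex with the same bit as $t_i$, and $i-1\le d(i)\le l$. The instructions at $t_i$ and $t_l$ exclude $d(i)=i$ and $d(i)=l$, and (P1) excludes $d(i)=i-1$. Hence $i<d(i)<l$.

If $i'<l$ is the next occurrence of inc $c$ after $i$, then (5) gives
$$x_i\le J_{H_i}(e_i)\le f_{H_{i'}}(e_{i+1})\le f_{H_{i'}}(e_{i'})\le x_{i'}.$$
Thus $d(i)\le d(i')$. The bits differ by (P2), so $d(i)<d(i')$.

Distinct increments before step $l$ are therefore matched with distinct later decrements before step $l$. If $c$ were positive at step $l$, the steps since it was last zero would contain more increments of $c$ than decrements. The matching rules this out. ∎

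If $M$ halts, Lemma 5 contradicts (P4). This proves Theorem 1(a).

### 3.4. A true realization when $M$ does not halt

We define a primitive recursive process and, by the diagonal lemma, sentences realizing the variables.

The process performs tasks one at a time. A *task* is a pair $(X,k)$, where $X$ is a variable other than $Z$. It is completed at the first time $e$ after its start such that $f_X(k)\le e$. So a task that is never interrupted lasts forever exactly when $X$ has a false $\Sigma_1$ consequence with a proof $\le k$.

**Main phase.** Let $(t_i)$ now denote the canonical run. Step $i$ starts at time $T_i$, with $T_0=0$, and consists of the following tasks.

- If $t_i$ is the $r$-th dec $c$, and the $r$-th inc $c$ was step $i'$, first perform $(D_{t_i},T_{i'+1})$. Here $i'<i$, since the run is fault-free.
- In every case, perform $(F_{t_i},T_i)$.

Step $i+1$ starts when step $i$ is completed. The main phase is permanently *interrupted* at the first time $p$, if any, that is a proof of $\neg Z$.

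**Final phase.** Suppose an interruption occurs, and consider the steps begun before it. For a rule $\rho=(u_1,\dots,u_m;\mathcal H)$, call step $i$ *served* if $T_{i+1}$ exists and some task $(H,k)$ with $H\in\mathcal H$ and $k\ge T_{i+1}$ has been completed.

Let $i_1$ be the first unserved step with vertex $u_1$. Let $i_j$ be the first step after $i_{j-1}$ with vertex $u_j$, for as long as such steps exist. Then:

**(6)** $i_m$ does not exist.

Suppose it did. For (R1), the completed step $i_2$ would serve $i_1$. For (R2), we would have $i_2>i_1+1$, and the completed step $i_1+1$ would serve $i_1$. For (R3), the decrement matching $i_1$ would have been completed before the zero test, and would serve $i_1$ by (P3).

Put $k_{\rho,j}=T_{i_j}$ if $i_j$ exists, and $k_{\rho,j}=p$ otherwise. For each rule in turn, the final phase performs the tasks $(Z_{\rho,j},k_{\rho,j})$ for $j=1,\dots,m-1$, in that order.

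**The realization.** The sentence $Z$ says that an interruption occurs and all tasks of the final phase are completed. Every other variable $X$ says that some task $(X,k)$ is begun and is never completed or interrupted. In that case we say that the process is *stuck* in this task.

By (SR), PA proves:

**(7)** For every $k$, it is provable that the process is not stuck in a task $(X,k')$ with $k'\le k$.

Indeed, being stuck there implies $X$, and hence $f_X(k)<\infty$.

**Lemma 6.** $\mathrm{PA}\vdash O$.

*Proof.* Reason in PA and assume a head with label $t$. The process is stuck in a step $i$ with $t_i=t$. There is no interruption, so $\Diamond Z$ holds.

Consider an obligation of $t$ and a $\Sigma_1$ consequence $\sigma$ of its right side. Choose $k\ge T_i$ so that $X\to\sigma$ has a proof $\le k$ for every variable $X$ on that side.

By $\Sigma_1$-completeness, it is provable that step $i$ is still in progress at time $k$. We now reason under $\Box$. Both $T_{i+1}$ and the interruption time $p$ exceed $k$ if they exist. Moreover, $\sigma$ follows from the completion of any task $(X,k')$ with $k'\ge k$ and $X$ on the right side of the obligation.

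*Case 1: the obligation is $D_s\rhd\bigvee\mathcal M_t$.* Assume $D_s$. The process is stuck in a task $(D_s,T_{i'+1})$, where $i'$ is the corresponding increment step. By (7), $i'\ge i$.

If $i'=i$, then $D_s\in\mathcal M_t$, so $\sigma$ holds. If $i'>i$, the decrement matching step $i$ has been completed. Its first task has a head in $\mathcal M_t$ and bound $T_{i+1}>k$, so again $\sigma$ holds.

*Case 2: the obligation is $Z_{\rho,j}\rhd Z_{\rho,j-1}$, with $u_j=t$.* Assume $Z_{\rho,j}$. Then an interruption occurs, and $i_j$ either does not exist or exceeds $i$. This follows from (6) if $j=m$, and from (7) if $j<m$.

If $j=1$, step $i$ must be served, which gives $\sigma$.

Suppose $j>1$. Then $i_{j-1}$ cannot equal $i$, because $u_{j-1}\ne u_j$. It cannot be less than $i$, because that would give $i_j\le i$. Hence $k_{\rho,j-1}>k$. The assumption $Z_{\rho,j}$ implies that the task $(Z_{\rho,j-1},k_{\rho,j-1})$ has been completed, which gives $\sigma$. ∎

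In the standard model the process is never stuck. Being stuck in $(X,k)$ would make $X$ true, and then all its consequences would be true. There is also no interruption, since it would make $Z$ both true and refutable. Thus $\Diamond Z$ is true, and every step of the canonical run is completed.

If $M$ does not halt, this run visits some $a\in Q_0$ infinitely often. By (P1) it also visits some $b\ne a$ infinitely often. Tasks for $F_a$ and $F_b$ with arbitrarily large bounds are therefore completed. All $\Sigma_1$ consequences of these two sentences are thus true, and hence provable in PA. So $Z\rhd F_a$ and $Z\rhd F_b$ are true.

Together with Lemma 6, this shows that $\theta$ is true. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

In this section $\Gamma=\Sigma_2$. We prove (iii)⇒(i), (ii)⇒(iii) and (i)⇒(ii).

### 4.1. The calculus and its soundness

Extend the language by formulas $\nabla\Delta$, where $\Delta$ is a finite nonempty set of formulas. We write $\nabla(\Delta,A)$ for $\nabla(\Delta\cup\{A\})$, and similarly for other lists. The arithmetical meaning of $\nabla\Delta$ is:

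> PA together with all $\Sigma_2$ consequences of the individual members of $\Delta$ is consistent.

This is a $\Pi_1$ sentence. Call Boolean combinations of $\nabla$-formulas *rigid*. Below, $\xi$ is rigid, and $P,P'$ are formulas with main connective $\rhd$.

The calculus has the axioms of GL for $\Box$, modus ponens, necessitation, and these axioms.

- **A1.** $\Box(A\to B)\to(A\rhd B)$.
- **A2.** $(A\rhd B)\wedge(B\rhd C)\to(A\rhd C)$.
- **A3.** $(A\rhd C)\wedge(B\rhd C)\to((A\vee B)\rhd C)$.
- **A4.** $(A\rhd B)\to((A\wedge P)\rhd(B\wedge P))$.
- **A5.** $\nabla(A)\leftrightarrow\Diamond A$, and $\nabla\Delta\to\nabla\Delta'$ for $\emptyset\ne\Delta'\subseteq\Delta$.
- **A6.** $\nabla(\Delta,A\vee B)\to\nabla(\Delta,A)\vee\nabla(\Delta,B)$.
- **A7.** $(A\rhd B)\wedge\nabla(\Delta,A)\to\nabla(\Delta,A,B)$.
- **A8.** $\bigwedge_{B\in\Delta}(A\rhd(B\vee C))\to(A\rhd C)\vee\nabla\Delta$.
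- **A9.** $\Diamond\nabla\Delta\to\nabla\Delta$, and $\nabla\Delta\to\nabla(\Delta,\neg\nabla\Delta)$.
- **A10.** $\neg\nabla(\xi,\neg\xi)$, and $\neg\nabla(P\wedge\neg P',\,P'\wedge\neg P)$.

In A6 and A7 the set $\Delta$ may be empty.

We verify the axioms in PA. Axioms A1–A3, A5 and A7 follow directly from the definitions.

For A4, note that $P$ is $\Pi_2$. If $B\wedge P$ proves $\sigma\in\Sigma_2$, then $B$ proves the $\Sigma_2$ sentence $\neg P\vee\sigma$.

For A6, suppose the $\Sigma_2$ consequences of the members of $\Delta$ refute a $\Sigma_2$ consequence of $A$ and one of $B$. Then they refute the disjunction of these two sentences, which is a $\Sigma_2$ consequence of $A\vee B$.

For A8, assume the antecedent and $\neg\nabla\Delta$. Choose jointly inconsistent $\Sigma_2$ consequences $\sigma_B$ of the members $B\in\Delta$. If $C$ proves $\sigma\in\Sigma_2$, then $A$ proves every $\sigma_B\vee\sigma$, and hence proves $\sigma$.

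The first part of A9 is provable $\Sigma_1$-completeness. For the second, assume $\neg\nabla(\Delta,\neg\nabla\Delta)$. Then some conjunction $\sigma$ of $\Sigma_2$ consequences of members of $\Delta$ proves $\nabla\Delta$. Since $\sigma$ is provably such a conjunction, $\nabla\Delta$ proves $\Diamond\sigma$. By the second incompleteness theorem, $\sigma$ is inconsistent. Thus $\neg\nabla\Delta$.

The first part of A10 holds because both $\xi$ and $\neg\xi$ are $\Sigma_2$. For the second, write $\neg P$ as $\exists n\,\beta(n)$ and $\neg P'$ as $\exists n\,\beta'(n)$, with $\beta,\beta'\in\Pi_1$. The two arguments of $\nabla$ respectively imply
$$\exists n\,(\beta'(n)\wedge\forall k\le n\,\neg\beta(k))\quad\text{and}\quad\exists n\,(\beta(n)\wedge\forall k\le n\,\neg\beta'(k)).$$
These are incompatible $\Sigma_2$ sentences. This proves (iii)⇒(i).

### 4.2. Finite countermodels

Let $\varphi$ be an underivable formula without $\nabla$. A *type* is a truth assignment to the variables and the $\rhd$-subformulas of $\varphi$. We identify it with the corresponding conjunction of literals. It determines a truth value for every subformula of $\varphi$. Let $t^\rhd$ be the set of $\rhd$-subformulas true in the type $t$.

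Let $E$ be a set of $\rhd$-subformulas. A set $c$ of types is *$E$-closed* if, whenever $(A\rhd B)\in E$ and $v\in c$ satisfies $A$, some $v'\in c$ satisfies $B$ and has $v'^\rhd\supseteq v^\rhd$.

Let $w$ be a maximal consistent set of the calculus, with type $t$. By A1, A2 and A4:

**(8)** If $(A\rhd B)\in t^\rhd$ and $v$ satisfies $A$, then $w$ contains
$$v\rhd\bigvee\{v':v'\text{ satisfies }B\text{ and }v'^\rhd\supseteq v^\rhd\}.$$

By A1, A5 and A7, any argument of $\nabla$ may be weakened along a derivable implication. We use this without comment.

**Lemma 7.** *If a subformula $A\rhd C$ is false in $t$, there is a $t^\rhd$-closed set $c$ with $\nabla c\in w$ that contains a type satisfying $A$ and no type satisfying $C$.*

*Proof.* By A1–A3, some type $u$ satisfies $A$ and has $(u\rhd C)\notin w$. Let $\mathcal X$ be the family of all sets $X$ of types falsifying $C$ such that $w$ contains $u\rhd(\bigvee X\vee C)$. Then $\{u\}\in\mathcal X$ and $\emptyset\notin\mathcal X$.

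By A8, $w$ contains $\nabla\{\bigvee X:X\in\mathcal X\}$. By A6, there is a set $c$ of types falsifying $C$ that meets every member of $\mathcal X$ and has $\nabla c\in w$. By A5 we may take $c$ minimal among sets meeting every member of $\mathcal X$. In particular $u\in c$.

Suppose $v\in c$ satisfies the left side of a formula in $t^\rhd$. By minimality, some $X\in\mathcal X$ has $X\cap c=\{v\}$. Replace $v$ in $X$ by those types supplied by (8) that falsify $C$. By A1–A3, the resulting set belongs to $\mathcal X$. So $c$ meets it, necessarily in one of the supplied types. Thus $c$ is $t^\rhd$-closed. ∎

Let $\Xi$ be a set of rigid formulas. Call it *complete* if it contains $\xi$ or $\neg\xi$ for every rigid $\xi$. A set $d$ of types is *$\Xi$-compatible in $w$* if $\nabla(d,\xi)\in w$ for every finite conjunction $\xi$ of members of $\Xi$.

**Lemma 8.**

*(a) If $\nabla c\in w$, then $c$ is $\Xi$-compatible in $w$ for some complete $\Xi$ that contains $\neg\nabla c$ and every formula $\neg\nabla\Delta$ belonging to $w$.*

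*(b) Every set that is $\Xi$-compatible in $w$ extends to a $t^\rhd$-closed set that is $\Xi$-compatible in $w$.*

*(c) If $d$ is $\Xi$-compatible in $w$, then $\Xi\cup\{v\}$ is consistent for each $v\in d$, and the sets $v^\rhd$ for $v\in d$ form a chain under inclusion.*

*Proof.* (a) By A9, $w$ contains $\nabla(c,\neg\nabla c)$. Also by A9, it contains $\Box\neg\nabla\Delta$ whenever it contains $\neg\nabla\Delta$. So A1, A5 and A7 give compatibility with the required formulas. Now enumerate the rigid formulas. By A6, at each stage either the next formula or its negation can be added while preserving compatibility.

(b) Take a maximal compatible extension $d$. Suppose $v\in d$ satisfies the left side of a formula in $t^\rhd$. By (8), A6 and A7, for each finite conjunction $\xi$ from $\Xi$, some $v'$ supplied by (8) has $\nabla(d,v',\xi)\in w$. There are finitely many types, so one $v'$ works for all $\xi$. By maximality, $v'\in d$.

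(c) If $v$ implied $\neg\xi$ for a finite conjunction $\xi$ from $\Xi$, then $w$ would contain $\nabla(\xi,\neg\xi)$. This contradicts the first part of A10. Two incomparable sets $v^\rhd$ would contradict its second part. ∎

**The tree.** We build a finite tree. Each node $s$ carries a complete set $\Xi_s$ and a set $c_s$ of types. For each $t\in c_s$ it also carries a maximal consistent set $w_{s,t}\supseteq\Xi_s\cup\{t\}$. The sets $t^\rhd$ at a node will form a chain, and the set of $\nabla$-formulas in $\Xi_s$ will decrease along branches.

At the root, take a maximal consistent set containing $\neg\varphi$, together with its rigid part and its single type.

A *level* is a pair $(s,t^\rhd)$ with $t\in c_s$. Along each branch, number the levels $0,1,\dots$, taking earlier nodes first and, within a node, larger sets $t^\rhd$ first. Write $E_i$ for the set $t^\rhd$ at level $i$.

For each $t\in c_s$ and each $\rhd$-subformula false in $t$, create a child of $s$ as follows. Let $l$ be the number of the level $(s,t^\rhd)$, and let $m$ be the last level of $s$. Obtain $c$ from Lemma 7 and then $\Xi$ from Lemma 8(a), both applied to $w_{s,t}$. Put
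$$d_l=\dots=d_m=c.$$
For $i=l-1,\dots,0$, apply Lemma 8(b) in a maximal consistent set attached to level $i$, extending $d_{i+1}$ to a $\Xi$-compatible $E_i$-closed set $d_i$. This is possible because every $\nabla$-formula present at one level is present at all earlier levels.

Thus $d_0\supseteq\dots\supseteq d_m$, and every $d_i$ is $E_i$-closed. The child $s'$ carries $\Xi$ and $d_0$. Lemma 8(c) supplies its maximal consistent sets and the chain condition. For $v\in d_0$, put
$$\lambda_{s'}(v)=\max\{i:v\in d_i\}.$$

Each edge permanently removes one of the finitely many formulas $\nabla c$ with $c$ a set of types. The tree is finitely branching, so it is finite.

**The model.** The worlds are the pairs $(s,t)$ with $t\in c_s$. Variables are evaluated according to $t$. Let $x=(r,t)$ have level $i$, and let $i_0$ be the first level of the node $r$. Define:

- $xR(s,v)$ if $s$ is a proper descendant of $r$ and $\lambda_s(v)\ge i_0$;
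- $(s,v)\,S_x\,(s,v')$ if both worlds are in $R[x]$, $v^\rhd\subseteq v'^\rhd$, and $\lambda_s(v')\ge\min(\lambda_s(v),i)$.

Worlds at different nodes are not $S_x$-related. Each $S_x$ is reflexive and transitive on $R[x]$.

If $x,y$ lie on one branch and the level of $x$ is at most that of $y$, then $R[y]\subseteq R[x]$ and $S_y\subseteq S_x$. Worlds at the same node have the same $R$-successors. These facts give transitivity of $R$ and (F1). They also give (F2): if $\emptyset\ne R[y]\subseteq R[x]$, then $x,y$ lie on one branch, while $R[y]=\emptyset$ implies $S_y=\emptyset$.

We show by induction that $x=(r,t)$ forces exactly the subformulas true in $t$. Only $A\rhd B$ needs an argument.

Suppose it is true in $t$, and let $(s,v)\in R[x]$ satisfy $A$. Put $j=\min(\lambda_s(v),i)$. Then $i_0\le j\le i$, so $(A\rhd B)\in E_j$. The set $d_j$ used to construct $s$ contains $v$ and is $E_j$-closed. It therefore supplies an $S_x$-successor of $(s,v)$ satisfying $B$.

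Suppose it is false in $t$. At the child created for it, $d_i$ contains a type satisfying $A$ and none satisfying $B$. The corresponding $A$-world belongs to $R[x]$, and all its $S_x$-successors have types in $d_i$. So $A\rhd B$ fails at $x$.

The root therefore refutes $\varphi$. This proves (ii)⇒(iii).

### 4.3. Arithmetical completeness

Suppose $w\not\Vdash\varphi$ in a nested frame. Restrict the frame to $\{w\}\cup R[w]$. By (F2) and reflexivity:

**(9)** $R[y]\subsetneq R[x]$ implies $S_y\subseteq S_x$.

Add a new world $0$ that sees all old worlds, with $S_0=S_w\cup\{(w,w)\}$. The frame remains nested.

For each $y$, put
$$C(y)=\{z:R[z]=R[y]\text{ and }S_z\supseteq S_y\}.$$
By (F2), the relations $S_z$ for $z\in C(y)$ form a chain. By (F1), $yS_xz$ implies $z\in C(y)$.

By the diagonal lemma we define distinct sentences $L_z$, one for each world, together with a process in the style of Solovay.

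**States and outcomes.** A *state* is a pair $(y,a)$, where $a$ is a finite sequence of $R$-predecessors of $y$ such that
$$S_{a(0)}\supseteq S_{a(1)}\supseteq\cdots.$$
A *defect* of this state is a pair $(n,z)$ such that $n<|a|$, $yS_{a(n)}z$, and $n$ is a proof of $L_z\to\sigma$ for a false $\Sigma_2$ sentence $\sigma$.

If there are no defects, the *outcome* of the state is $y$. Otherwise, among the defects with largest $S_z$, select the one with least $n$. The outcome is its world $z$. In either case the outcome lies in $C(y)$.

**Approximations.** Let $x$ be the outcome of $(y,a)$ and let $z\in C(y)$. Then $S_z\subseteq S_x$ holds exactly when $S_z=S_y$ or there is a defect $(n,z')$ with $S_z\subseteq S_{z'}$. This condition is $\Pi_2$ in PA, because $n$ is bounded. Write it as $\forall i\,\exists k\,\delta(y,a,z,i,k)$, with $\delta$ bounded.

Consider the worlds $z\in C(y)$ such that
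$$z=y\quad\text{or}\quad\forall i\le m\,\exists k\le p\ \delta(y,a,z,i,k).$$
Let $g_p(m)$ be one of these with largest $S_z$, breaking ties in a fixed order. Then $S_{g_p(m)}$ is nonincreasing in $m$ and nondecreasing in $p$. PA proves:

- **(G1)** For every $m$, we have $S_{g_p(m)}\supseteq S_x$ for all sufficiently large $p$.
- **(G2)** For all sufficiently large $m$, we have $S_{g_p(m)}\subseteq S_x$ for every $p$.

For (G1), use collection. For (G2), take $m$ above a counterexample to each of the finitely many false $\Pi_2$ conditions.

**The process.** Let $\pi(y',m,v)$ be the sentence:

> The final state has the form $(y',a')$, with $m<|a'|$ and $S_{a'(m)}\subseteq S_v$.

The process starts in $(0,\emptyset)$. At time $p$, in state $(y,a)$, it moves if $p$ is a proof of
$$\neg\big(L_{y'}\wedge\pi(y',m,v)\big)$$
for some $y',m,v$ with $yRy'$, $|a|\le m<p$ and $S_{g_p(m)}\subseteq S_v$. Here $g$ is computed from the current state. The new state is $(y',a')$, where $a'$ has length $p$ and extends $a$ by $a'(n)=g_p(n)$ for $|a|\le n<p$. By (9) and the monotonicity of $g_p$, this is a state.

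The process is primitive recursive and moves only along $R$. So PA proves that it has a final state. Let $L_z$ say that the outcome of the final state is $z$. Provably, exactly one $L_z$ holds.

Each $\pi(y',m,v)$ is equivalent to a Boolean combination of $\Sigma_1$ sentences. It says that a suitable state is entered and that no state with first component in $R[y']$ is ever entered.

By (SR), PA proves:

**(10)** For every $m$, it is provable that the selected defect $(n,z)$ of the final state, if there is one, has $n>m$.

Indeed, $L_z$ then holds, while $n$ proves a false consequence of it. Since the relations $S_{a'(n)}$ decrease with $n$ and are reflexive at $y'$, PA also proves:

**(11)** For every $m$, it is provable that if the final state $(y',a')$ has outcome $z$ and $m<|a'|$, then $y'S_{a'(m)}z$.

**Lemma 9.** *PA proves the following.*

*(a) $L_x\to\neg\big(L_{y'}\rhd\bigvee\{L_z:\text{not }y'S_xz\}\big)$, whenever $xRy'$.*

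*(b) $L_x\to\Box\bigvee\{L_z:xRz\}$, whenever $x\ne0$.*

*(c) $L_x\to(L_z\rhd L_{z'})$, whenever $x\ne0$ and $zS_xz'$.*

*Proof.* Reason in PA. Let the final state be $(y,a)$, with outcome $x$. Then $R[x]=R[y]$.

(a) Choose $m\ge|a|$ as in (G2), and put $\pi=\pi(y',m,x)$. The sentence $L_{y'}\wedge\pi$ is consistent, since a sufficiently large refutation would cause another move. By (11), $\pi$ provably implies that the outcome $z$ satisfies $y'S_xz$. So the $\Sigma_2$ sentence $\neg\pi$ follows from the displayed disjunction but not from $L_{y'}$.

For (b) and (c), assume $x\ne0$. Then $y\ne0$, so $(y,a)$ was entered because of a refutation of some $L_y\wedge\pi(y,m_0,v)$. We first show:

**(12)** It is provable that $(y,a)$ is not the final state.

Under $\Box$, suppose it is final. By (10) with $m=|a|$, it has no defects. So $L_y$ holds. The conditions for entering this state give $\pi(y,m_0,v)$, contradicting that refutation.

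Now fix any $m\ge|a|$. By (G1), choose $p_0>m$, later than the entry into $(y,a)$, such that $S_{g_{p_0}(m)}\supseteq S_x$. By $\Sigma_1$-completeness, this inclusion is provable, and so is the fact that the state at time $p_0$ is $(y,a)$. Combining this with (12) and monotonicity in $p$, we obtain:

**(13)** It is provable that the final state $(y',a')$ satisfies $m<|a'|$, $R[a'(m)]=R[x]$ and $S_{a'(m)}\supseteq S_x$.

Here we use the fact that later moves preserve the existing entries of the sequence. Statements (11) and (13) give (b).

For (c), let $n$ be a proof of $L_{z'}\to\sigma$, with $\sigma\in\Sigma_2$. Take $m\ge\max(n,|a|)$. Under $\Box$, assume $L_z\wedge\neg\sigma$, and let $(y',a')$ be the final state.

By (11), $y'S_{a'(m)}z$. By (13) and transitivity, $y'S_{a'(m)}z'$, and hence $y'S_{a'(n)}z'$. Thus $(n,z')$ is a defect. By (F1), $S_{z'}\supseteq S_z$. Since the outcome is $z$, the selected defect must have proof number at most $n$. This contradicts (10). So $L_z\to\sigma$ is provable. ∎

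Realize each variable by the disjunction of the $L_x$ over the old worlds $x$ that force it. Write $A^*$ for the resulting realization of $A$. We claim that, for $x\ne0$,
$$x\Vdash A\ \Rightarrow\ \mathrm{PA}\vdash L_x\to A^*,\qquad x\not\Vdash A\ \Rightarrow\ \mathrm{PA}\vdash L_x\to\neg A^*.$$
The proof is by induction, and only $\rhd$ needs an argument.

Suppose $x\Vdash A\rhd B$, and reason in $\mathrm{PA}+L_x$. By Lemma 9(b) and induction, $A^*$ provably implies the disjunction of the $L_z$ with $xRz$ and $z\Vdash A$. Each such $z$ has an $S_x$-successor $z'\Vdash B$. Lemma 9(c) gives $L_z\rhd L_{z'}$, and $L_{z'}$ provably implies $B^*$. Hence $A^*\rhd B^*$.

Suppose instead that $x\not\Vdash A\rhd B$, with witness $y'\in R[x]$. Then $L_{y'}$ provably implies $A^*$, and $B^*$ provably implies $\bigvee\{L_z:\text{not }y'S_xz\}$. By Lemma 9(a), $L_x$ provably implies $\neg(A^*\rhd B^*)$. This proves the claim.

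In the standard model the process never moves, by (12) and soundness. So $L_0$ is true. Lemma 9(a), applied to $0Rw$, now shows that $L_w$ is consistent with PA. Since $\mathrm{PA}\vdash L_w\to\neg\varphi^*$, we have $\mathrm{PA}\nvdash\varphi^*$. This proves (i)⇒(ii).

Finally, (iii) enumerates $\mathrm{Log}(\Sigma_2)$, and finite nested countermodels enumerate its complement. So the logic is decidable, and Theorem 2 is proved. ∎
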